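# Minimax change detection for dependent data over an infinite horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pergamenchtchikov and Tartakovsky proved that the Shiryaev–Roberts (SR) rule is asymptotically optimal for general dependent data. They assumed uniform complete convergence of the log-likelihood ratio and controlled false alarms over a finite horizon. We solve the infinite-horizon problem with an explicit randomized rule, under a strictly weaker condition. The pointwise form of this condition is necessary and sufficient for attaining the information bound. The same rule is optimal in many models with no law of large numbers. Randomization is essential: in a model satisfying all the original assumptions, every non-randomized rule has exponentially larger worst-case delay. We also find the sharp horizon exponent for the SR rule, and show that under a drift condition SR is minimax over the infinite horizon and under the classical run-length constraint.

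## 1. The problem and previous results

The observations generate a filtration $(\mathcal F_n)_{n\ge0}$. Their law is $P_\infty$ if there is no change, and $P_k$ if the change occurs just after time $k\ge0$. We assume that $P_k=P_\infty$ on $\mathcal F_k$ and that $P_k$ has a density $L^k_n$ with respect to $P_\infty$ on $\mathcal F_n$. Put $Z_{k,n}=\log L^k_{k+n}$.

The model is *multiplicative* if $L_n^k=\prod_{j=k+1}^n\ell_j$, that is, if the post-change conditional densities do not depend on $k$. We assume this only where stated. The SR rule is
$$T(h)=\inf\{n\ge1:\Lambda_n\ge h\},\qquad \Lambda_n=\sum_{k=0}^{n-1}L^k_n .$$

A *rule* is a stopping time $\tau\ge1$ of $\mathcal F_n\vee\sigma(U)$, where $U$ is uniform on $(0,1)$ and independent of the data. Fix $r\ge1$ and define
$$R_k(\tau)=E_k\big[((\tau-k)^+)^r\big],\qquad D_k(\tau)=E_k[(\tau-k)^r\mid\tau>k]\ \ge R_k(\tau).$$
Set $D_k=0$ if $P_\infty(\tau>k)=0$. For $r=1$, $\sup_kD_k$ is Pollak's risk [11].

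Up to a shift of index, the false-alarm classes of [1], with window $m$ and horizon $K\in[m,\infty]$, are
$$\mathcal H(\beta,m,K)=\{\tau: P_\infty(k<\tau\le k+m)\le\beta\ \text{ for } 0\le k\le K-m\},$$
$$\mathcal H^*(\beta,m,K)=\{\tau: P_\infty(k<\tau\le k+m)\le\beta P_\infty(\tau>k)\ \text{ for } 0\le k\le K-m\}.$$
Throughout, $b=\log(1/\beta)\to\infty$. The parameters $m$ and $K$ may depend on $\beta$, with $\log m=o(b)$ and $K/b\to\infty$. In particular, $m=1$ and $K=\infty$ are allowed.

**Previous results.** Let $0<I<\infty$. Lai [2] proved optimality of CUSUM-type rules when $Z_{k,n}/n\to I$ in conditional probability, uniformly over $k$ and over *all pre-change histories*. These essential-supremum conditions fail for simple time series [1, Example 1].

The main theorem of [1] instead assumes uniform $r$-complete convergence of $Z_{k,n}/n$ to $I$. Even in its one-sided form, the hypothesis implies that for every $\varepsilon>0$,
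$$P_k(Z_{k,n}>(I+\varepsilon)n)\to0\quad\text{as }n\to\infty,\text{ for each }k,\tag{W}$$
$$\sum_{n\ge1} n^{r-1}\sup_kP_k(Z_{k,n}<(I-\varepsilon)n)<\infty.\tag{C}$$
The conclusion is that SR is asymptotically pointwise optimal and minimax, with risk $\sim(b/I)^r$. The horizon there satisfies $K=o(b^2\log b)$, and the conditional risk is maximized only over $k\le K$. The authors call the problems with $K=\infty$ "more natural", but set them aside as requiring essential-supremum conditions.

The extensions to composite alternatives [3] and to detection with identification [4] retain a finite horizon and conditions of type (C). Such conditions also underlie the Bayesian theory [5].

More is known for structured models: state space models [6], non-stationary post-change observations [8], and i.i.d. data, for which Tajer [9] characterizes Pollak's minimax value exactly. Mei [7] showed that CUSUM and SR can be suboptimal for dependent data under a run-length constraint. To my knowledge, the general infinite-horizon problem has remained open even under (W) and (C).

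## 2. New results

### The rule

Put
$$\delta=\frac1{1+b},\qquad \lambda=\frac{\beta}{m(1+\delta)^2},\qquad q=1-\lambda,\qquad A=\frac1{\delta\lambda},$$
and define
$$M_n=\sum_{k=0}^{n-1}\frac{L^k_n}{(n-k)(n-k+1)},\qquad 
\tau_\beta=\inf\{n\ge1:\ U\max(1,M_n/A)\ge q^n\}.\tag{1}$$
The rule depends on neither $I$ nor $r$.

The obstacle at large $k$ is that $\{\tau>k\}$ is a rare event, so conditioning on it can select atypical histories. The slowly decreasing random threshold in (1) prevents this. For every $k$, the law of the data given $\{\tau_\beta>k\}$ has density at most $1+\delta$ with respect to the unconditional law.

### The condition

Let
$$\Theta_k(a,c)=\sum_{ca\le n\le e^a}n^{r-1}P_k(Z_{k,n}<a).$$
Condition $(\mathrm T_k)$ says that $\Theta_k(a,c)=o(a^r)$ as $a\to\infty$, for every $c>1/I$. Condition (T) says that this holds uniformly in $k$.

Since $a\le n/c$ in the sum, (C) gives the much stronger bound $\sup_k\Theta_k(a,c)=o(1)$.

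**Theorem 1 (main theorem).**

(a) In every model, $\tau_\beta\in\mathcal H^*(\beta,m,\infty)$ and $E_\infty\tau_\beta\ge m/\beta$.

(b) Under (W) and (T), for every fixed $k$,
$$\sup_{j\ge0}D_j(\tau_\beta)\ \sim\ \inf_{\tau\in\mathcal H(\beta,m,K)}R_k(\tau)\ \sim\ (b/I)^r .$$
Thus $\tau_\beta$ is asymptotically pointwise optimal and minimax over all change points. This holds for both risks, in both classes, and for every horizon including $K=\infty$.

(c) Assume (W) and fix $k$. Then $\inf_{\tau\in\mathcal H^*(\beta,m,\infty)}D_k(\tau)\sim(b/I)^r$ if and only if $(\mathrm T_k)$ holds.

Call the model *stationary* if the $P_k$-law of $(Z_{k,n})_n$ does not depend on $k$. For stationary models satisfying (W), the theorem shows that the infinite-horizon minimax value is $\sim(b/I)^r$ if and only if (T) holds.

**Example.** Let $J\ge0$ be an integer-valued random variable observed at time $0$. The later observations are independent standard Gaussians. The change shifts their mean to $\sqrt{2I}$, but only at times after $J$.

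Fix $c>1/I$ and choose $\varepsilon>0$ with $(1-\varepsilon)c>1/I$. For $n\ge ca$, a Gaussian tail bound gives, for some $c'>0$,
$$P(J\ge n)\le P_0(Z_{0,n}<a)\le\sup_kP_k(Z_{k,n}<a)\le P(J>\varepsilon n)+e^{-c'n}.$$
If $P(J>n)\sim n^{-r}/\log n$, then (T) holds and (C) fails. If $P(J>n)\sim n^{-r}$, then $(\mathrm T_0)$ fails, although $Z_{k,n}/n\to I$ almost surely.

### Models without a law of large numbers

Let $\sigma_k(a)=\inf\{n\ge1:Z_{k,n}\ge a\}$ and $\Phi_k(a)=E_k\sigma_k(a)^r$.

**Theorem 2.** Suppose only that $\sup_kE_k\sigma_k(a)^s=e^{o(a)}$ for some $s>r$. For every $\varepsilon\in(0,1)$,
$$D_k(\tau_\beta)\le(1+o(1))\,\Phi_k((1+\varepsilon)b)\quad\text{uniformly in }k,$$
$$\inf_{\tau\in\mathcal H(\beta,m,\infty)}R_k(\tau)\ge\Phi_k((1-\varepsilon)b)-o(1)\quad\text{for each fixed }k .$$
Hence, if $\Phi_k$ is regularly varying, $\tau_\beta$ is asymptotically optimal at $k$ in both infinite-horizon classes, with risk $\sim\Phi_k(b)$. If also $\sup_j\Phi_j\sim\Phi_k$, as in a stationary model, it is asymptotically minimax.

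For example, suppose that $Z_{k,n}/n^p\to\xi$ almost surely, where $p>0$ and $\xi\in(0,\infty)$ may be random. If $\sup_jE_j\sigma_j(a)^s=O(a^{s/p})$, uniform integrability gives $\Phi_k(a)\sim a^{r/p}E_k\xi^{-r/p}$. So the theorem covers non-ergodic models and nonlinear growth of information.

### Randomization is necessary

**Theorem 3.** There is a multiplicative model with binary observations, i.i.d. before the change, with the following properties.

(a) For every $\varepsilon>0$, $\sup_kP_k(|Z_{k,n}/n-I|>\varepsilon)$ decays exponentially in $n$. So the hypotheses of [1] and of Theorem 1 hold for every $r$.

(b) Every non-randomized $\tau\in\mathcal H^*(\beta,m,\infty)$ satisfies
$$\sup_kE_k[\tau-k\mid\tau>k]\ge1/\beta,$$
whereas $\tau_\beta$ achieves $(1+o(1))\log(1/\beta)/I$. The lower bound also holds for SR rules in this class with a random nonnegative head start.

(c) If $K\ge\beta^{-1-\eta}$ for a fixed $\eta>0$, no choice of thresholds makes SR asymptotically minimax for $\sup_{k\le K}D_k$ in $\mathcal H^*(\beta,m,K)$.

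### What the SR rule achieves

**Theorem 4.** Assume (W). Assume also either (C), or that the model is multiplicative and satisfies (T).

(a) For $h=b^3m/\beta$ and small $\beta$, $T(h)\in\mathcal H(\beta,m,\infty)$, and $\sup_kR_k(T(h))\sim(b/I)^r$.

(b) Let $K\le\beta^{-1-o(1)}$ and $h=b^3\max(m/\beta,K)$. For small $\beta$, $T(h)\in\mathcal H^*(\beta,m,K)$, and $\max_{k\le K}D_k(T(h))\sim(b/I)^r$.

This extends the horizon in [1] from polylogarithmic to infinite in $\mathcal H$, and to $1/\beta$ in $\mathcal H^*$. By Theorem 3(c), the latter exponent is sharp.

Finally, Lai's conditions need only hold on the sublevel sets of a Lyapunov process.

**Theorem 5.** Let the model be multiplicative. Suppose there are an adapted process $V_n\ge1$ with $E_\infty V_0<\infty$, and constants $C\ge1$ and $\rho\in(0,1)$, such that for all $k,n$,
$$\max\{E_\infty[V_{k+n}\mid\mathcal F_k],\ E_k[V_{k+n}\mid\mathcal F_k]\}\le C\rho^nV_k+C.\tag{D}$$
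Suppose also that for all $v,\varepsilon>0$,
$$\psi_n(v,\varepsilon):=\sup_k\operatorname*{ess\,sup}\ \mathbf 1_{\{V_k\le v\}}P_k(|Z_{k,n}/n-I|>\varepsilon\mid\mathcal F_k)\to0.\tag{L}$$

(a) For $h=b^2m/\beta$ and small $\beta$, $T(h)\in\mathcal H^*(\beta,m,\infty)$. It is asymptotically minimax there, with $\sup_kD_k(T(h))\sim(b/I)^r$.

(b) We have $E_\infty T(\gamma)\ge\gamma$, and as $\gamma\to\infty$,
$$\sup_kD_k(T(\gamma))\sim\inf_{\tau:\,E_\infty\tau\ge\gamma}\ \sup_kD_k(\tau)\sim(\log\gamma/I)^r .$$

Lai's conditions give the case $V\equiv1$. All results here are first-order, and we make no claim about Lorden's risk.

The lower bounds use the classical change of measure, as in [2]. We analyze (1) through its conditional survival probabilities, a representation also used in [9]. Randomization appears for other purposes in Pollak's head start [11] and in the exponential clock of [10].

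## 3. Finite-sample properties of the rule

**Lemma 6.** Let $M_n\ge0$ be any adapted process with $E_\infty M_n\le1$, and let $\tau$ be the stopping time in (1). For all $n\ge0$,
$$\frac{q^n}{1+\delta}\le P_\infty(\tau>n)\le q^n,\qquad P_\infty(\tau=n+1\mid\tau>n)\le\frac\beta m .$$
If a law $Q$ of the data agrees with $P_\infty$ on $\mathcal F_k$, then
$$Q(\tau>k+n\mid\tau>k)\le(1+\delta)\,E_Q\min\Big\{q^n,\ \min_{1\le j\le n}\frac A{M_{k+j}}\Big\}.$$

*Proof.* Set $M_0=0$ and
$$S_n=\min_{0\le j\le n}\frac{q^j}{\max(1,M_j/A)} .$$
Then $\{\tau>n\}=\{U<S_n\}$ and $S_n\le q^n$. Moreover,
$$\frac{q^n}{S_n}=\max_{0\le j\le n}q^{n-j}\max(1,M_j/A)\le1+\frac1A\sum_{j=1}^nq^{n-j}M_j .$$
The right side has $P_\infty$-mean at most $1+1/(A\lambda)=1+\delta$. Jensen's inequality gives $E_\infty S_n\ge q^n/(1+\delta)$, proving the first claim.

Next, $1/\max(1,y)\ge1-y$ for $y\ge0$. Therefore
$$S_n-S_{n+1}\le q^n-\frac{q^{n+1}}{\max(1,M_{n+1}/A)}\le q^n\Big(\lambda+\frac{M_{n+1}}A\Big).$$
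So $P_\infty(\tau=n+1)\le q^n\lambda(1+\delta)$. Dividing by $P_\infty(\tau>n)$ gives the bound $\lambda(1+\delta)^2=\beta/m$.

The last claim follows from $Q(\tau>k)=E_\infty S_k\ge q^k/(1+\delta)$ and
$$S_{k+n}\le q^k\min\Big\{q^n,\ \min_{1\le j\le n}A/M_{k+j}\Big\}.\qquad\blacksquare$$

The statistic in (1) has $E_\infty M_n\le\sum_{j\ge1}1/(j(j+1))=1$. Hence the false-alarm hazard of $\tau_\beta$ is at most $\beta/m$ at every step. This proves **Theorem 1(a)**.

On $\{\sigma_k(x)\le n\}$, some $j\le n$ has $M_{k+j}\ge e^x/(n(n+1))$. Thus, for all $k,n\ge0$ and $x>0$,
$$P_k(\tau_\beta>k+n\mid\tau_\beta>k)\le(1+\delta)\min\big\{q^n,\ P_k(\sigma_k(x)>n)+An(n+1)e^{-x}\big\}.\tag{2}$$

Write $\Delta_n=(n+1)^r-n^r$. For an integer-valued $Y\ge0$ we have $EY^r=\sum_{n\ge0}\Delta_nP(Y>n)$. For $n\ge1$ we have $n^{r-1}\le\Delta_n\le C_rn^{r-1}$, where $C_r=r2^{r-1}$.

**Lemma 7.** Fix $\varepsilon\in(0,1)$ and put $\kappa=2r+6$. Let $N=N_\beta$ be positive integers with $N\le e^{\varepsilon b/(r+3)}$. In every model, uniformly in $k$,
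$$\frac{D_k(\tau_\beta)}{1+\delta}\le E_k\big[(\sigma_k((1+\varepsilon)b)\wedge N)^r\big]+\sum_{N\le n\le e^{2b}}\Delta_nP_k(\sigma_k(\kappa b)>n)+o(1).$$

*Proof.* Both $A$ and $1/\lambda$ are $e^{b+o(b)}$. Multiply (2) by $\Delta_n$ and sum over three ranges.

- For $n<N$, take $x=(1+\varepsilon)b$. The terms containing $A$ contribute at most $N^{r+2}Ae^{-(1+\varepsilon)b}=o(1)$.
- For $N\le n\le e^{2b}$, take $x=\kappa b$. The terms containing $A$ contribute $O(e^{2(r+2)b}Ae^{-\kappa b})=o(1)$.
- For $n>e^{2b}$ and large $b$, we have $\lambda\ge e^{-3b/2}\ge n^{-3/4}$, so $q^n\le e^{-n^{1/4}}$. This range contributes $o(1)$. $\blacksquare$

## 4. Proofs of Theorems 1 and 2

For any rule, a change of measure gives
$$P_k(\tau\le k+n,\ Z_{k,n}<x)\le e^xP_\infty(\tau\le k+n).$$
If $\tau\in\mathcal H(\beta,m,K)$, every time $j\le K$ lies in a constrained window, so $P_\infty(\tau=j)\le\beta$. Consequently, for $k+n\le K$,
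$$P_k(Z_{k,n}<x)\le P_k(\tau>k+n)+(k+n)e^{x-b}.\tag{3}$$

### Theorem 1(b), lower bound

Fix $\varepsilon\in(0,1/2)$. Apply (3) with $n=\lfloor(1-2\varepsilon)b/I\rfloor$ and $x=(1-\varepsilon)b$. By (W),
$$\inf_{\tau\in\mathcal H(\beta,m,K)}P_k\big(\tau-k>(1-2\varepsilon)b/I\big)\to1.\tag{4}$$
Since $\varepsilon$ is arbitrary, $\inf_\tau R_k(\tau)\ge(1-o(1))(b/I)^r$.

### Theorem 1(b), upper bound

Fix $c>1/I$ and $\varepsilon\in(0,1)$. Apply Lemma 7 with $N=\lceil c\kappa b\rceil$, and use $P_k(\sigma_k(x)>n)\le P_k(Z_{k,n}<x)$. With $a=(1+\varepsilon)b$, we obtain, uniformly in $k$,
$$\frac{D_k(\tau_\beta)}{1+\delta}\le\lceil ca\rceil^r+C_r\Theta_k(a,c)+C_r\Theta_k(\kappa b,c)+o(1).\tag{5}$$
Under (T), both $\Theta$ terms are $o(b^r)$ uniformly in $k$. Let $b\to\infty$, and then $c\downarrow1/I$ and $\varepsilon\downarrow0$. Together with (a) and the lower bound, this proves (b).

### Theorem 1(c)

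Sufficiency follows from (4) and (5) at the given $k$.

For necessity, choose rules $\tau^{(b)}\in\mathcal H^*(\beta,m,\infty)$ with $R_k(\tau^{(b)})\le(1+o(1))(b/I)^r$. Put
$$Y_b=\big(I(\tau^{(b)}-k)^+/b\big)^r.$$
Then $E_kY_b\le1+o(1)$, and (4) gives $E_k(1-Y_b)^+\to0$. Hence $E_k(Y_b-1)^+\to0$, and
$$\sum_{n\ge b/I}n^{r-1}P_k(\tau^{(b)}>k+n)\le(b/I)^rE_k(Y_b-1)^+=o(b^r).\tag{6}$$

Fix $c>1/I$. We bound $\Theta_k(a,c)$ using (3) with $x=a$, at two different false-alarm levels.

- For $ca\le n\le(r+3)a/I$, use $\tau^{(b)}$ with $b=cIa$. By (6), these terms contribute $o(a^r)+O(a^{r+1}e^{-(cI-1)a})$.
- For $(r+3)a/I<n\le e^a$, use $b=(r+3)a$. These terms contribute $o(a^r)+O(e^{(r+1)a}e^{-(r+2)a})$.

Thus $\Theta_k(a,c)=o(a^r)$. $\blacksquare$

### Theorem 2

Take $N=\lfloor e^{\varepsilon b/(r+3)}\rfloor$. Uniformly in $k$ and in $x\le\kappa b$,
$$E_k[\sigma_k(x)^r;\ \sigma_k(x)>N]\le N^{r-s}e^{o(b)}\to0.\tag{7}$$
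The sum in Lemma 7 is therefore $o(1)$. Since $\Phi_k\ge1$, the upper bound follows.

For the lower bound, take $x=(1-\varepsilon)b$ in (3), multiply by $\Delta_n$ and sum over $n<N$. This gives
$$R_k(\tau)\ge E_k[(\sigma_k(x)\wedge N)^r]-N^r(k+N)e^{-\varepsilon b}.$$
The last term tends to zero, and (7) removes the truncation. The optimality statements follow from regular variation on letting $\varepsilon\downarrow0$. $\blacksquare$

### Unknown post-change parameter

Suppose the post-change law depends on a parameter $\theta$. In (1), replace $L_n^k$ by the mixture $\bar L^k_n=\int L^k_n(\vartheta)\,\pi(d\vartheta)$, where the probability measure $\pi$ charges every ball.

Assume (W) at $\theta$. As in [3], assume that for each $\varepsilon>0$ some ball $O$ around $\theta$ satisfies
$$\sum_nn^{r-1}\sup_kP_{k,\theta}\Big(\inf_{\vartheta\in O}Z_{k,n}(\vartheta)<(I_\theta-\varepsilon)n\Big)<\infty .$$
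Since $\log\bar L^k_{k+n}\ge\inf_{\vartheta\in O}Z_{k,n}(\vartheta)+\log\pi(O)$, the process $\log\bar L^k_{k+n}$ satisfies (C).

The proof of (5) uses only $E_\infty\bar L_n^k\le1$ and $P_{k,\theta}=P_\infty$ on $\mathcal F_k$. Hence Theorem 1(a) and (b) hold for this single rule at every such $\theta$, with $I=I_\theta$. This removes the finite horizon in the composite problem as well.

## 5. Proof of Theorem 3

### Construction

Under $P_\infty$, the observations are independent fair bits. After the change, the conditional probability of a $1$ is $3/4$, except at certain predictable *blind* times, when it stays $1/2$. Thus $\ell_n=1$ at blind times, and $\ell_n\in\{1/2,3/2\}$ otherwise. Put $I=\frac34\log\frac32+\frac14\log\frac12>0$.

Whatever the blind times are,
$$P_\infty\big(T(h)>i\lceil3h+3\rceil\big)\le2^{-i}.\tag{8}$$
To see this, restart the SR statistic from zero at any fixed time. The restarted statistic minus the elapsed time is a martingale, and the statistic is at most $\frac32(h+1)$ up to and including its first passage over $h$. So the conditional mean passage time is at most $\frac32(h+1)$. The original statistic dominates the restarted one. Markov's inequality, applied block by block, gives (8).

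Call $(n,d,G)$ *admissible* if $n,d$ are positive integers, $G\in\mathcal F_n$ and $P_\infty(G)\le e^{-d}$. There are countably many admissible triples. Given a sequence $(n_j,d_j,G_j)$ of them, put $t_0=d_0=0$ and
$$t_j=\max(n_j,\ t_{j-1}+d_{j-1})+(d_1+\dots+d_j)^2 .$$
The times in $B_j=(t_j,t_j+d_j]$ are blind exactly when $G_j$ occurs. No other time is blind.

At odd stages $j$, enumerate all admissible triples. At even stages, take
$$d_j=\lceil\log^2h_j\rceil,\qquad n_j=2d_j\lceil3h_j+3\rceil,\qquad G_j=\{T(h_j)>n_j\}.$$
Here $h_j\ge j$ is chosen so large that $t_j+d_j\le h_j^{1+1/j}$. This is possible because $t_j+d_j=O(h_j\log^2h_j)$ when the earlier stages are fixed. Since $n_j<t_j$, the event $G_j$ is determined by the earlier stages. The triple is admissible by (8).

### Part (a)

Let $N$ be the number of blind times in $(k,k+n]$. Under $P_k$, $Z_{k,n}-I(n-N)$ is a sum of $n$ uniformly bounded martingale differences. By Azuma's inequality, it suffices to prove that $P_k(N>\varepsilon n)\le e^{-\varepsilon n}$ for $n>\varepsilon^{-2}$.

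If no $B_j$ meets $(k,k+n]$, then $N=0$. Otherwise let $B_j$ be the last one that does, so that $k+n>t_j$. There are two cases.

- If $k<\max(n_j,t_{j-1}+d_{j-1})$, then $N\le d_1+\dots+d_j\le\sqrt n<\varepsilon n$.
- Otherwise $N\le d_j\mathbf 1_{G_j}$ and $G_j\in\mathcal F_k$. Hence $P_k(N>\varepsilon n)\le\mathbf 1_{\{d_j>\varepsilon n\}}e^{-d_j}\le e^{-\varepsilon n}$.

### Part (b)

A rule in $\mathcal H^*(\beta,m,K)$ satisfies $P_\infty(\tau>k+1)\ge(1-\beta)P_\infty(\tau>k)$ for $k\le K-m$. On $G_j$ we have $L^{t_j}_{t_j+i}=1$ for $i\le d_j$. So, if $\{\tau>t_j\}\subset G_j$ and $t_j+d_j+m\le K$, then
$$P_{t_j}(\tau>t_j+i\mid\tau>t_j)\ge(1-\beta)^i,\qquad0\le i\le d_j.\tag{9}$$

Let $K=\infty$. Suppose first that $\tau\le\tau'$, where $\tau'$ is non-randomized and $P_\infty$-almost surely finite. Given $d$, choose $n$ with $P_\infty(\tau'>n)\le e^{-d}$. The triple $(n,d,\{\tau'>n\})$ occurs at some stage. By (9),
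$$\sup_kE_k[\tau-k\mid\tau>k]\ge\sum_{i<d}(1-\beta)^i,$$
and the right side tends to $1/\beta$ as $d\to\infty$. This covers all almost surely finite non-randomized rules. By (8), it also covers SR with a random head start, on taking $\tau'=T(h)$.

If instead $P_\infty(\tau=\infty)>0$, then for each $d$,
$$P_k(\tau\le k+d\mid\tau>k)\le(3/2)^d\,\frac{P_\infty(k<\tau\le k+d)}{P_\infty(\tau=\infty)}\to0\qquad(k\to\infty).$$
The worst-case delay is then infinite.

### Part (c)

Let $j\to\infty$ through even integers, and define $\beta$ by $h_j=\beta^{-1-\eta/2}$. Eventually $t_j+d_j+m\le K$. Suppose $T(h)\in\mathcal H^*(\beta,m,K)$.

If $h\le h_j$, then $\{T(h)>t_j\}\subset G_j$. By (9), $D_{t_j}(T(h))\ge d_j^r(1-\beta)^{d_j}$, which has order $b^{2r}$.

If $h>h_j$, Doob's inequality gives $P_\infty(T(h)\le n)\le n/h_j$. The proof of (4), with $\log h_j$ in place of $b$, then gives
$$D_0(T(h))\ge(1-o(1))(1+\eta/2)^r(b/I)^r.$$

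The minimax value is $\sim(b/I)^r$ by Theorem 1, so SR is suboptimal in both cases. $\blacksquare$

## 6. Proofs for the SR rule

Write $T=T(h)$ and $a=\log h$. In every model, $\{T>k+n\}\subset\{Z_{k,n}<a\}$ for $n\ge1$, and
$$hP_\infty(T=n)\le E_\infty[\Lambda_n;\,T=n]=\sum_{k<n}P_k(T=n)\le\sum_{k<n}P_k(T>n-1).\tag{10}$$

In a multiplicative model, for $t\ge k$, the measures $P_k$ and $P_t$ have the same conditional law of the future given $\mathcal F_t$. A change of measure also gives
$$E_k[1/L^t_n\mid\mathcal F_t]\le1,\qquad k\le t\le n.\tag{11}$$

### Proof of Theorem 4

Put $u_k(n)=P_k(T>k+n)$. We first show that, as $h\to\infty$,
$$\sup_kR_k(T)\le(1+o(1))(a/I)^r,\qquad\sum_{n\ge0}\sup_ku_k(n)=O(a^2).\tag{12}$$
Fix $c>1/I$. Under (C), both claims follow from $u_k(n)\le P_k(Z_{k,n}<n/c)$ for $n\ge ca$.

Now suppose that the model is multiplicative and (T) holds. Let $H=\lceil2h\rceil$. The arithmetic–harmonic mean inequality gives
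$$\frac1{\Lambda_{t+H}}\le\frac1{H^2}\sum_{i=t}^{t+H-1}\frac1{L^i_{t+H}} .$$
By (11) and Markov's inequality, $P_k(\Lambda_{t+H}<h\mid\mathcal F_t)\le h/H\le1/2$ for $t\ge k$. Therefore
$$u_k(n+H)\le u_k(n)/2.\tag{13}$$

By (T), $\sum_{ca\le n\le h}n^{r-1}u_k(n)=o(a^r)$ uniformly in $k$. Since $u_k$ is nonincreasing, the terms with $n\ge h/2$ show that $h^ru_k(\lfloor h\rfloor)=o(a^r)$. Then (13) gives
$$\sum_{n>h}n^{r-1}u_k(n)=O\big(h^ru_k(\lfloor h\rfloor)\big)=o(a^r).$$
Thus $\sup_kR_k(T)\le\lceil ca\rceil^r+o(a^r)$, which proves the first claim of (12).

Markov's inequality now gives $\sup_ku_k(n)=O(a/n)$. Sum this over $n\le h$ and use (13) beyond $h$. This proves the second claim.

By (10) and (12), $\sup_nP_\infty(T=n)=O(a^2/h)$. For the stated thresholds we have $a\sim b$, and every window of length $m$ has false-alarm probability $O(\beta/b)$. In (b) we also have $P_\infty(T\le K)=O(1/b)$. These estimates give the class memberships and, with (12), the upper bounds. The lower bounds follow from (4). $\blacksquare$

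### Proof of Theorem 5

**Step 1: an exponential left tail.** Fix $\varepsilon\in(0,I/2)$. We show that there are $C_1,c_1>0$ such that for all $k,n$,
$$P_k(Z_{k,n}<(I-2\varepsilon)n\mid\mathcal F_k)\le C_1V_ke^{-c_1n}.\tag{14}$$

For a block length $H\ge2$, put $Y_t=\exp(I-2\varepsilon-Z_{t,H}/H)$. By (11) and Jensen's inequality, $E_t[Y_t\mid\mathcal F_t]\le e^I$. By (11) and Hölder's inequality,
$$E_t[Y_t\mid\mathcal F_t]\le e^{-\varepsilon}+e^I\psi_H(v,\varepsilon)^{1-1/H}\quad\text{on }\{V_t\le v\}.$$
Choose constants in the following order:

1. $\theta\in(0,1]$ with $\zeta:=e^{-\varepsilon/2}(1+\theta C)<1$;
2. $v$ with $e^I(1+\theta C)\le\theta v/4$;
3. $H$ so large that $e^IC\rho^H\le1/4$ and the last displayed bound is at most $e^{-\varepsilon/2}$.

Let $\phi_t=(1+\theta V_t)^{1/2}$. By Cauchy–Schwarz and (D),
$$\big(E_t[Y_t^{1/2}\phi_{t+H}\mid\mathcal F_t]\big)^2\le E_t[Y_t\mid\mathcal F_t]\,\big(1+\theta C+\theta C\rho^HV_t\big).$$
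The right side is at most $\zeta\phi_t^2$ on $\{V_t\le v\}$, and at most $\phi_t^2/2$ on $\{V_t>v\}$.

Put $\omega=\max(\zeta,1/2)^{1/2}<1$. Iterate over complete blocks, use $\phi_t\ge1$, and treat the last incomplete block by (11) and Jensen's inequality. This gives
$$E_k\Big[\exp\frac{(I-2\varepsilon)n-Z_{k,n}}{2H}\ \Big|\ \mathcal F_k\Big]\le e^{I/2}\,\omega^{\lfloor n/H\rfloor}\phi_k .$$
Markov's inequality and $\phi_k\le2V_k$ yield (14).

**Step 2: a drift inequality for survivors.** For any rule $\tau$, put $s_k=P_\infty(\tau>k)$ and $w_k=E_\infty[V_k;\,\tau>k]$. Choose an integer $p$ with $C\rho^p\le1/4$, and let $C_0=C(E_\infty V_0+1)$. Since $\{\tau>k\}\subset\{\tau>k-p\}$, condition (D) gives
$$w_k\le C_0\quad(k\ge0),\qquad w_k\le\tfrac14w_{k-p}+Cs_{k-p}\quad(k\ge p).\tag{15}$$

**Step 3: the hazard of SR.** Take $\tau=T$, $\eta=1/a$ and $c=1/(I-2\varepsilon)$. Let $h$ be so large that $(1-\eta)^{-p}\le2$ and $(1-\eta)^{-1}\le e^{c_1/2}$. We prove by induction that $s_n\ge(1-\eta)s_{n-1}$ for all $n\ge1$.

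Assume this for all indices below $n$. By (15), for $k<n$,
$$\frac{w_k}{s_k}\le2C_0\quad(k<p),\qquad \frac{w_k}{s_k}\le\frac12\,\frac{w_{k-p}}{s_{k-p}}+2C\quad(k\ge p).$$
Hence $w_k\le4C_0s_k$ for $k<n$. For these $k$, (14) gives
$$P_k(T>k+j)\le P_k(T>k,\ Z_{k,j}<a)\le4C_0C_1s_ke^{-c_1j},\qquad j\ge ca.\tag{16}$$
For smaller $j$, use $P_k(T>k+j)\le s_k$. Insert these bounds into (10), together with $s_{n-1-j}\le(1-\eta)^{-j}s_{n-1}$:
$$hP_\infty(T=n)\le s_{n-1}\Big(\sum_{j<ca}(1-\eta)^{-j}+4C_0C_1\sum_{j\ge0}e^{-c_1j/2}\Big)\le C_2\,a\,s_{n-1}.$$
Here $C_2$ depends on neither $n$ nor $h$. For large $h$ we have $C_2a/h\le\eta$, which closes the induction.

Thus the hazard of $T$ is at most $C_2a/h$ at all times, and (16) holds for every $k$. It follows that $\sup_kD_k(T)\le\lceil ca\rceil^r+O(1)$. Since $\varepsilon$ is arbitrary,
$$\sup_kD_k(T(h))\le(1+o(1))(\log h/I)^r .$$

For $h=b^2m/\beta$ we eventually have $mC_2a/h\le\beta$. Since (L) implies (W), the lower bound (4) applies, and (a) follows. We have also proved the upper bound in (b). The inequality $E_\infty T(\gamma)\ge\gamma$ follows by optional stopping of the martingale $\Lambda_n-n$.

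**Step 4: the run-length lower bound.** Let $E_\infty\tau\ge\gamma$. Truncating $\tau$ at a deterministic time increases no $D_k$. So we may assume that $\tau$ is bounded, with $\mu:=E_\infty\tau=\sum_ks_k\ge\gamma/2$. Summing (15) and using $\mu\ge1$ gives $\sum_kw_k\le C_3\mu$, where $C_3$ does not depend on $\tau$.

Fix $\varepsilon\in(0,1)$ and put $n=\lfloor(1-\varepsilon)\log\gamma/(I+\varepsilon)\rfloor$. Change measure on $\{Z_{k,n}\le(I+\varepsilon)n\}$, and split its complement according to whether $V_k>v$. This gives
$$P_k(k<\tau\le k+n)\le\gamma^{1-\varepsilon}P_\infty(k<\tau\le k+n)+w_k/v+s_k\psi_n(v,\varepsilon).$$
Sum over $k$ and use $\sum_kP_\infty(k<\tau\le k+n)\le n$. It follows that some $k$ with $s_k>0$ satisfies
$$P_k(\tau\le k+n\mid\tau>k)\le2n\gamma^{-\varepsilon}+C_3/v+\psi_n(v,\varepsilon).$$
Hence $\sup_kD_k(\tau)\ge n^r(1-C_3/v-o(1))$ as $\gamma\to\infty$, uniformly in $\tau$. Let $v\to\infty$ and then $\varepsilon\downarrow0$. $\blacksquare$

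### Checking (L) for Markov data

Suppose $\log\ell_n=g(X_n,X_{n-1})$ and $V_n=V(X_n)$. Suppose the post-change chain is homogeneous and has an ergodic stationary law, under which $g$ is integrable with mean $I>0$. Then (L) holds provided that, uniformly over starting points in each set $\{V\le v\}$:

- the chain converges to its stationary law in total variation;
- each fixed sum $Z_{0,j}$ is tight.

Indeed, discard the first $j$ terms, couple the remainder with the stationary chain, apply the ergodic theorem, and let $j\to\infty$. Only a first moment of $g$ is needed, whereas [1, Section 5] assumes more than two.

For example, take $V(x)=1+|x|^2$ and a square-integrable initial state. Theorem 5 then covers a change of coefficient between stable Gaussian AR(1) models. It also covers the random-coefficient autoregression of [1, Example 1], which was built to violate Lai's conditions, whenever its pre-change dynamics are mean-square stable. In both cases (D) follows from the recursion for second moments, and $g$ has at most quadratic growth. The transition densities are positive and continuous, so the drift gives uniform convergence in total variation on bounded sets [12, Chapter 16].
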